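\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}
\renewcommand\Im{\hbox{{\rm Im}}\,}
\renewcommand\Re{\hbox{{\rm Re}}\,}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{{\rm ess}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
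\newtheorem*{theorem*}{\bf Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Spectral projections of ergodic operators]{Spectral projections of
ergodic Schr\"odinger operators: essential spectrum and entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Schr\"odinger operator on $\Z$ with an arbitrary bounded ergodic
potential. We find the essential spectrum of the difference of spectral
projections caused by a phase on one bond. The result holds at almost every
energy with respect to the density of states, outside a set of Hausdorff
dimension zero, whatever the spectral type. At such energies the entanglement
entropy of the Fermi sea is bounded in probability if and only if the Lyapunov
exponent is positive. Where the exponent vanishes, the mean entropy is of
logarithmic order, in measure.
\end{abstract}

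\maketitle

\section{Introduction}\label{sec.aa}

Let $H$ and $H'$ be self-adjoint operators with a trace class difference, and
let $D(\lambda)$ be the difference of their spectral projections onto
$(-\infty,\lambda)$. A.~Pushnitski \cite{Push} proved that
\begin{equation}
\sigma_\ess(D(\lambda))
=\bigl[-\tfrac12\norm{S(\lambda)-I},\tfrac12\norm{S(\lambda)-I}\bigr]
\label{a1}
\end{equation}
for Lebesgue almost every $\lambda$. Here $S(\lambda)$ is the scattering
matrix, set equal to $I$ off the absolutely continuous (a.c.) spectrum. See
\cite{PYaf} for finer properties of $D(\lambda)$.

Formula \eqref{a1} does not see a spectrum of zero Lebesgue measure, and no
scattering matrix is available there. Such spectra are typical of
one-dimensional quasicrystals. For an ergodic operator the natural measure on
energies is the density of states $N$. Indeed, the projection
$P(\lambda)$ onto $(-\infty,\lambda)$ is the ground state of a Fermi gas with
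$N(-\infty,\lambda)$ particles per site, so ``$N$-almost every energy'' means
``almost every particle density''.

In this paper $H$ is an ergodic Schr\"odinger operator in $\ell^2(\Z)$ with
Lyapunov exponent $\gamma$, and $H'$ is obtained by putting a phase
$e^{i\phi}$, $0<\phi<2\pi$, on one bond. We prove:

\begin{theorem*}
For $N$-a.e.\ $\lambda$ outside a set of Hausdorff dimension zero, almost surely
\begin{equation}
\sigma_\ess(D(\lambda))=
\begin{cases}
[-\sin\frac\phi2,\sin\frac\phi2] & \text{if }\gamma(\lambda)=0,\\
\{0\} & \text{if }\gamma(\lambda)>0.
\end{cases}
\label{a2}
\end{equation}
\end{theorem*}

See Theorem~\ref{th1} for the full statement. For Lebesgue almost every
$\lambda$, \eqref{a2} follows from \eqref{a1} and Kotani theory
\cite{Kotani,Simon}: on the set $\{\gamma=0\}$ the operator is reflectionless,
so $S(\lambda)$ has the eigenvalues $e^{\pm i\phi}$. The theorem says that the
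answer persists on the singular spectrum, where neither of these tools applies.

This perturbation is of particular interest because $D(\lambda)$ is, up to a
phase factor in each block and a constant, the part of $P(\lambda)$ that couples
the two half-lines. It therefore governs the entanglement entropy $S_L(\lambda)$
of a block of $L$ sites. Boundedness of the entropy (the \emph{area law}) is
known for strongly localised operators \cite{PSl,EPS,PSh1}. Logarithmic growth
(the \emph{enhanced area law}) is known for the free and periodic operators
\cite{LW,JK,PfS}, and a logarithmic lower bound is known at the critical
energies of the random dimer model \cite{MPS}. For critical quasi-periodic
chains, logarithmic growth has been observed numerically \cite{IJZ,Gon}.
P.~M\"uller, L.~Pastur and R.~Schulte \cite{MPS} asked how much delocalisation
is needed for an enhanced area law. The recent survey \cite{PSh2} lists two open
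problems: which spectral characteristics separate the two laws, and whether the
area law forces localisation. We obtain the following results, again for almost
every density and outside the zero-dimensional set.
\begin{enumerate}[\rm (i)]
\item
The two laws are separated by the Lyapunov exponent. In particular, the area law
implies $\gamma(\lambda)>0$. See Section~\ref{sec.a3} for the precise sense in
which each law holds.
\item
If $\gamma(\lambda)=0$, then the spectrum of the compression of $P(\lambda)$ to
a half-line is the whole interval $[0,1]$. See Section~\ref{sec.a2}.
\item
For the Fibonacci Hamiltonian and many other Sturmian operators the
zero-dimensional set is $N$-null. See Section~\ref{sec.a4}.
\end{enumerate}

The case $\gamma(\lambda)>0$ is elementary, and almost all of the paper concerns
$\gamma(\lambda)=0$. Nothing is assumed about the rate of convergence in the
ergodic theorem. In Section~\ref{sec.b} we show by potential theory that near the
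zeros of $\gamma$ the Weyl solutions nevertheless decay at the mean rate
$\gamma(z)$ already on lengths of order $1/\gamma(z)$. In Section~\ref{sec.c} we
deduce that a spectral window with $h$ states per site is spread over a length of
order $1/h$. This gives the entropy bound (Section~\ref{sec.d}). An index
argument then excludes gaps in the essential spectrum (Section~\ref{sec.e}).
The identity \eqref{b1} below comes from Kotani theory. The idea of matching a
length to $\Im z$ through norms of solutions is due to S.~Jitomirskaya and
Y.~Last \cite{JL}.

\section{Main results}\label{sec.a}

\subsection{The operators}\label{sec.a1}
Let $\tau$ be an invertible ergodic transformation of a probability space
$(\Omega,\mathbb P)$ and let $v:\Omega\to\R$ be bounded and measurable. Define
$H=H_\omega$ in $\ell^2(\Z)$ by
$$
(H\psi)(n)=\psi(n+1)+\psi(n-1)+v(\tau^n\omega)\psi(n).
$$
We denote by $E(\cdot)$ the spectral measure of $H$ and put
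$P(\lambda)=E(-\infty,\lambda)$, $G(z)=(H-z)^{-1}$. The standard basis is
$\{e_n\}$. For $J\subset\Z$, $\chi_J$ is the projection onto $\ell^2(J)$, $H_J$
is the compression of $H$, and $\norm{\psi}_J=\norm{\chi_J\psi}$. We put
$\chi_+=\chi_{(0,\infty)}$ and $\chi_-=I-\chi_+$. The trace and Hilbert--Schmidt
norms are $\norm{\cdot}_1$ and $\norm{\cdot}_2$.

The density of states is $N(\cdot)=\E\norm{E(\cdot)e_0}^2$. We use the following
standard facts (see e.g.\ \cite{CL}). The measure $N$ has no atoms. The Thouless
formula
$$
\gamma(z)=\int\log\abs{z-x}\,dN(x)\geq0
$$
holds for all $z\in\C$. The mean number of eigenvalues of $H_{[1,L]}$ in an
interval $\Delta$ differs from $LN(\Delta)$ by at most $4$.

Let $\Sigma_0$ be the set of those $\lambda\in\R$ for which there are \emph{no}
$a\in(0,1]$ and $C$ such that
\begin{equation}
N[\lambda-\eps,\lambda+\eps]\leq C\eps^a\quad\text{for all }\eps>0.
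\label{a3}
\end{equation}
By the Vitali covering lemma, $\Sigma_0$ has Hausdorff dimension zero. It is
empty if the integrated density of states is H\"older continuous. Put
$$
Z=\{\lambda\in\R\setminus\Sigma_0\mid\gamma(\lambda)=0\}.
$$

The operator $H'=e^{i\phi\chi_+}He^{-i\phi\chi_+}$ differs from $H$ only on the
bond $\{0,1\}$. The difference of the spectral projections of $H'$ and $H$ is
\begin{equation}
D(\lambda)=(e^{i\phi}-1)\chi_+P(\lambda)\chi_-+(e^{-i\phi}-1)\chi_-P(\lambda)\chi_+ .
\label{a4}
\end{equation}

\subsection{Main result}\label{sec.a2}
\begin{theorem}\label{th1}
(i) If $\gamma(\lambda)>0$, then $D(\lambda)$ is almost surely of trace class.

(ii) For $N$-a.e.\ $\lambda\in Z$, almost surely
$$
\sigma_\ess(\chi_+P(\lambda)\chi_+)=[0,1],
\qquad
\sigma_\ess(D(\lambda))=[-\sin\tfrac\phi2,\sin\tfrac\phi2].
$$
\end{theorem}
Part (i) is proven in Section~\ref{sec.d} and part (ii) in Section~\ref{sec.e}.

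\begin{remark*}
\begin{enumerate}[\rm 1.]
\item
An exceptional $N$-null set is needed in (ii). At an edge of a spectral gap
$\gamma$ may vanish, while $P(\lambda)$ decays exponentially off the diagonal.
We make no claim about the zeros of $\gamma$ in $\Sigma_0$.
\item
A quasi-free state whose covariance has an interval in its spectrum generates a
factor of type ${\rm III}_1$; see \cite{LSW}. So in case (ii) the algebra of a
half-chain is of this type. For translation invariant critical chains this is the
main result of \cite{LSW}.
\end{enumerate}
\end{remark*}

\subsection{Entanglement entropy}\label{sec.a3}
Let $\mathsf h(s)=-s\log s-(1-s)\log(1-s)$ and
$$
S_L(\lambda)=\Tr\mathsf h\bigl(\chi_{[1,L]}P(\lambda)\chi_{[1,L]}\bigr),\quad L\geq2.
$$
\begin{theorem}\label{th2}
(i) If $\gamma(\lambda)>0$, then $S_L(\lambda)$ is bounded in probability.

(ii) If $\lambda\notin\Sigma_0$, then
$(\E S_L(\lambda)^2)^{1/2}\leq C(\lambda)\log L$.

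(iii) For every $\beta>0$ there is $c>0$ such that for all large $L$
$$
N\{\lambda\in Z\mid \E S_L(\lambda)<c\log L\}\leq\beta .
$$
In particular,
$$
0<\limsup_{L\to\infty}\frac{\E S_L(\lambda)}{\log L}<\infty
\quad\text{for $N$-a.e.\ }\lambda\in Z.
$$
\end{theorem}
See Section~\ref{sec.d} for the proof. The set excluded in (iii) may depend on
$L$, and we do not prove that the lower limit is positive almost everywhere.

By (ii), the variables $S_L(\lambda)/\log L$ are uniformly integrable. So the
two theorems give
\begin{corollary}\label{cr1}
For $N$-a.e.\ $\lambda\notin\Sigma_0$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\gamma(\lambda)>0$;
\item $D(\lambda)$ is almost surely compact;
\item $D(\lambda)$ is almost surely of trace class;
\item $S_L(\lambda)$ is bounded in probability;
\item $\E S_L(\lambda)=o(\log L)$.
\end{enumerate}
\end{corollary}

\subsection{Sturmian potentials}\label{sec.a4}
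Consider the potential $g\,1_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)$, where
$\alpha$ is irrational and $g\not=0$. The spectrum has zero Lebesgue measure and
$\gamma$ vanishes on it \cite{BIST}. Suppose that the partial quotients of
$\alpha$ have bounded arithmetic means, as in the Fibonacci case. Then the
spectral measures are continuous with respect to a Hausdorff measure of positive
dimension \cite{DKL}, so $N(\Sigma_0)=0$. The same conclusion holds for almost
every $\alpha$ when $g>24$, because $N$ is then exact-dimensional with positive
dimension \cite{CQ}. In all these cases $N(Z)=1$. Thus Theorems~\ref{th1}(ii)
and \ref{th2}(iii) apply to almost every particle density, whereas \eqref{a1}
covers only the spectral gaps.

\section{Decay of the Weyl solutions}\label{sec.b}

In this section $C$ and $c$ depend only on $\sup\abs{v}$. We write $z=x+i\eta$
and $I(z)=[x-2\eta,x+2\eta]$. Integrals over subsets of $\C$ are taken with
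respect to area unless a measure is indicated.

\subsection{The local decay rate}\label{sec.b1}
For $\eta>0$ let $u\not=0$ be the solution of $Hu=zu$ which is square summable at
$+\infty$. For an interval $J=[a,b]\subset\Z$ put
$$
Y_J(z)=\log\bigl(\norm{u}_{[a,\infty)}/\norm{u}_{(b,\infty)}\bigr).
$$
This quantity is non-negative, stationary and additive in $J$. Since
$u=-u(a-1)(H_{[a,\infty)}-z)^{-1}e_a$ on $[a,\infty)$, we have
\begin{equation}
Y_J=\log\frac{\abs{u(a-1)}}{\abs{u(b)}}
+\log\frac{\norm{(H_{[a,\infty)}-z)^{-1}e_a}}{\norm{(H_{(b,\infty)}-z)^{-1}e_{b+1}}}.
\label{b0}
\end{equation}
As $\E\log\abs{u(0)/u(1)}=\gamma(z)$, it follows that
\begin{equation}
\E Y_J(z)=\abs{J}\gamma(z).
\label{b1}
\end{equation}
Next,
$\Im(-1/G(z)_{nn})\geq\eta+\Im(-u(n+1)/u(n))=\eta\norm{u}_{[n,\infty)}^2/\abs{u(n)}^2$.
Therefore
\begin{equation}
\norm{E(I(z))e_n}^2\leq5\eta\abs{G(z)_{nn}}\leq5(1-e^{-2Y_{\{n\}}})\leq10Y_{\{n\}}(z).
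\label{b2}
\end{equation}

The aim of this section is the following statement.
\begin{proposition}\label{prp.b}
For every $\delta\in(0,1)$ there is $K$ such that for all large $n$, all but at
most $\delta n$ of the integers $k\in[n,2n)$ have the following property. With
$\ell=2^k$, there are at most $\delta\ell$ non-random points $z_j$, $\Im z_j>0$,
such that $2\leq\ell\gamma(z_j)\leq K$ and
$$
N\bigl(Z\setminus\cup_jI(z_j)\bigr)\leq\delta,
\qquad
\sum_j\E\abs{Y_{[1,\ell]}(z_j)-\ell\gamma(z_j)}\leq\delta\ell .
$$
\end{proposition}
We call such $k$ \emph{regular} (for the given $\delta$).

\subsection{Auxiliary statements}\label{sec.b2}
We shall compare $Y_{[1,L]}$ with
$$
q_L(z)=\frac12\log\sum_{n=0}^{L-1}\abs{\det(H_{[1,n]}-z)}^2,
$$
where the term with $n=0$ equals $1$. The function $q_L$ is smooth and
subharmonic on $\C$ and increases with $L$. The ratios $q_L/L$ are non-negative
and locally uniformly bounded. By Cramer's rule,
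\begin{equation}
q_L(z)=\log\abs{\det(H_{[1,L]}-z)}+\log\norm{(H_{[1,L]}-z)^{-1}e_L}.
\label{b3}
\end{equation}

\begin{lemma}\label{lma.b1}
In the upper half-plane $\abs{\nabla(q_L-Y_{[1,L]})}\leq5/\eta$, and
$q_L-Y_{[1,L]}$ is locally bounded, uniformly in $L$ and $\omega$. In
particular, $q_L(z)/L\to\gamma(z)$ almost surely for every $z\notin\R$.
\end{lemma}
\begin{proof}
Let $m_1=((H_{[1,L]}-z)^{-1}e_L,e_L)$ and $m_2=-u(L+1)/u(L)$. Solving the
equation for $u$ on $[1,L]$, we get
$$
\abs{u(0)/u(L)}=\abs{\det(H_{[1,L]}-z)}\,\abs{m_1}\,\abs{m_2-1/m_1}.
$$
So by \eqref{b0} and \eqref{b3}, $q_L-Y_{[1,L]}$ is a sum of five locally bounded
terms. Two of them have the form $-\log\abs{f}$ with a Herglotz function $f$, and
for such functions $\abs{f'}\leq\Im f/\eta$. The other three are covered by the
estimate
\begin{equation}
\abs{\nabla\log\norm{(A-z)^{-1}e}}\leq1/\dist(z,\sigma(A)),\qquad A=A^*.
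\label{b4}
\end{equation}
The last statement follows from \eqref{b1}, the ergodic theorem and the symmetry
$q_L(\overline z)=q_L(z)$.
\end{proof}

The function $\gamma$ may be discontinuous, so we state the form of Green's
formula that we need. Let $O=\{z\mid\Re z\in O_0\}$, where $O_0$ is a finite union
of open intervals, and suppose that $\gamma>t_0$ at their finite endpoints. Since
$\gamma(x+i\eta)$ increases with $\abs{\eta}$, we have $\gamma>t_0$ on
$\partial O$. Let $\psi(z)=1_O(z)\Psi(\gamma(z),z)$, where $\Psi(t,z)$ is locally
Lipschitz and vanishes for $t\geq t_0$. Then for every locally bounded subharmonic
function $f$,
\begin{equation}
\int\nabla f\cdot\nabla\psi=-\int\psi\,d(\Delta f).
\label{b5}
\end{equation}
Indeed, $f,\gamma\in H^1_{\rm loc}$. Replace $\gamma$ in the definition of $\psi$
by its radial mollifications, which decrease to $\gamma$. This gives Lipschitz
functions with a common compact support. They converge to $\psi$ boundedly at
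every point and weakly in $H^1$, and \eqref{b5} follows. Taking $f=\gamma$,
$\psi=(t-\gamma)_+$ and using $\Delta\gamma=2\pi N$, we obtain
\begin{equation}
\int_{\{\gamma<t\}}\abs{\nabla\gamma}^2\leq2\pi t.
\label{b6}
\end{equation}

For $\lambda\in Z$ and $k\geq0$ define $\eta_k=\eta_k(\lambda)\in(0,e]$, $\zeta_k$
and $d_k$ by
$$
\gamma(\lambda+i\eta_k)=2^{-k},\qquad\zeta_k=\lambda+i\eta_k,\qquad
d_k=\log(\eta_k/\eta_{k+1})>0.
$$
Since $\gamma(\lambda)=0$, the bound \eqref{a3} gives
$$
\gamma(\lambda+i\eta)=\frac12\int\log\Bigl(1+\frac{\eta^2}{(x-\lambda)^2}\Bigr)dN(x)=O(\eta^a).
$$
Hence the sets
$Z_A=\{\lambda\in Z\mid\eta_k\geq e^{-A(k+1)}\text{ for all }k\}$, $A\geq1$,
increase to $Z$. On $Z_A$ we have
\begin{equation}
\sum_{k=n}^{2n-1}d_{k-i}\leq4An,\qquad0\leq i\leq n.
\label{b7}
\end{equation}

\begin{lemma}\label{lma.b2}
Let $h=2^{-k}$ and suppose that $d_k\leq M$ on a set $\Lambda\subset Z$. Then
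there are at most $CM^2/h$ points $\lambda_j\in\Lambda$ such that the intervals
$\{\abs{x-\lambda_j}\leq\eta_k(\lambda_j)\}$ cover $\Lambda$. The discs
$\calD_j=\{\abs{z-\zeta_k(\lambda_j)}<\eta_k(\lambda_j)/5\}$ are disjoint, lie in
$\{h/2<\gamma<2h\}$, and satisfy
\begin{equation}
\int_{\calD_j}\abs{\nabla\gamma}^2\geq c(h/M)^2.
\label{b8}
\end{equation}
\end{lemma}
\begin{proof}
Apply the Vitali covering lemma to the intervals with centres $\lambda\in\Lambda$
and radii $\eta_k(\lambda)/5$. This gives the covering and the disjointness. The
function $\eta\partial_\eta\gamma(\lambda+i\eta)$ increases with $\eta$, so its
value at $\eta_k$ is at least $h/(2d_k)$. Both $\gamma$ and $\partial_\eta\gamma$
are positive and harmonic in the upper half-plane. So by Harnack's inequality
their values in $\calD_j$ are within a factor $e^{1/4}$ of those at the centre.
This gives the inclusion and \eqref{b8}. The bound on the number of points now
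follows from \eqref{b6}.
\end{proof}

\subsection{Proof of Proposition~\ref{prp.b}}\label{sec.b3}
It suffices to obtain the conclusion with $C\delta$ in place of $\delta$.

1. \emph{Parameters.}
Choose $A$ with $N(Z\setminus Z_A)\leq\delta$ and put $M=4A/\delta^2$. Put
$\delta_1=\delta/M^2$ and define $A_1$, $M_1$ from $\delta_1$ in the same way. Fix
$m\geq5$ such that $M_1^22^{-m/2}\leq\delta_1$ and $M^32^{-m}\leq\delta$. We use
two levels of $\gamma$,
$$
h_1=2^m/\ell=2^{-(k-m)},\qquad h=4^m/\ell=2^{-(k-2m)}.
$$
By \eqref{b7} and Chebyshev's inequality, for all but $2\delta n$ values of $k$
\begin{equation}
N\{\lambda\in Z\mid d_{k-2m}>M\}\leq2\delta,\quad
N\{\lambda\in Z\mid d_{k-m}>M_1\}\leq2\delta_1.
\label{b9}
\end{equation}
Below we consider only these $k$.

There is a finite union $O_0$ of open intervals, with $\gamma>0$ at their
endpoints, such that $N(O_0\triangle Z)\leq\delta_1$. To see this, note that if
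$\gamma$ vanishes on an open interval, then by the reflection principle $N$ has a
smooth density there, and so the interval lies in $Z$. Thus we can approximate $Z$
by any finite union of intervals and then move the endpoints outwards to points
where $\gamma>0$, at an arbitrarily small cost. Define $O$ as above. Choose $h_0>0$
such that $\gamma>2h_0$ on $\partial O$ and $N\{0<\gamma<2h_0\}\leq\delta_1$. Let
$\vartheta$ be a smooth decreasing function equal to $1$ on $[0,h_0]$ and to $0$ on
$[2h_0,\infty)$. We take $n$ so large that $2h<h_0$.

2. \emph{The Riesz measure.}
Let $\rho=\Delta q_{2\ell}/2\pi$. We claim that for large $n$
\begin{equation}
\E\int_{O\cap\{\gamma>5h_1\}}\vartheta(\gamma)\,d\rho\leq C\delta_1\ell.
\label{b10}
\end{equation}
The subharmonic functions $\E q_L/L$ are locally uniformly bounded, hence bounded
in $H^1_{\rm loc}$. By Lemma~\ref{lma.b1} they converge to $\gamma$ weakly in that
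space. So \eqref{b5} gives
\begin{equation}
\E\int_O\vartheta(\gamma)\,d\rho\leq2\ell(N(O_0)+o(1)),\quad n\to\infty.
\label{b11}
\end{equation}
Apply Lemma~\ref{lma.b2} at the level $h_1$ to
$\Lambda_1=\{\lambda\in Z\cap O_0\mid d_{k-m}\leq M_1\}$. We get at most
$CM_1^22^{-m}\ell$ points $\lambda_j$. Put $r_j=\eta_{k-m}(\lambda_j)$ and
$$
\varphi(z)=\max_j\min\bigl\{1,(2-\abs{z-\lambda_j}/r_j)_+\bigr\}.
$$
On the disc $\abs{z-\lambda_j}\leq2r_j$ we have
$\gamma(z)\leq\gamma(x+2ir_j)\leq5h_1$ by Harnack's inequality. So $\varphi$ is
supported in $O\cap\{\gamma\leq5h_1\}$, and it equals $1$ on the intervals that
cover $\Lambda_1$. By \eqref{b3} and \eqref{b4},
$$
\int\varphi\,d\rho\geq\Tr\varphi(H_{[1,2\ell]})
-\sum_j\frac1{r_j}\int_{\abs{z-\lambda_j}\leq2r_j}\frac1{\dist(z,\sigma(H_{[1,2\ell]}))}.
$$
Let $n_j$ be the number of eigenvalues of $H_{[1,2\ell]}$ within $3r_j$ of
$\lambda_j$. For $t<r_j$, the part of the $j$'th disc where the distance is less
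than $t$ has area at most $\pi n_jt^2$. So the $j$'th term of the sum is at most
$C(1+n_j)^{1/2}$. Also,
$$
N[\lambda_j-3r_j,\lambda_j+3r_j]\leq10r_j\partial_\eta\gamma(\lambda_j+ir_j)\leq10h_1,
$$
so $\E n_j\leq C2^m$. Thus
$$
\E\int\varphi\,d\rho\geq2\ell N(\Lambda_1)-CM_1^22^{-m/2}\ell
\geq2\ell N(O_0)-C\delta_1\ell.
$$
Subtracting this from \eqref{b11}, we get \eqref{b10}.

3. \emph{A maximum principle.}
Put $X=q_{2\ell}-q_\ell\geq0$ and $w=(\ell\gamma-X)_+$. Then $0\leq w\leq\ell\gamma$,
and the function
$$
w+q_{2\ell}=\max\{\ell\gamma+q_\ell,q_{2\ell}\}
$$
is subharmonic. Define $\Phi_0$ by $\Phi_0(0)=0$ and by requiring $\Phi_0'$ to be
$0$ outside $[5h_1,2h]$, to be $1$ on $[10h_1,h/2]$, and to interpolate linearly in
between. Put $\Phi=\Phi_0\vartheta$, so that $0\leq\Phi\leq2h\vartheta$. Apply
\eqref{b5} to $\psi=1_O\Phi(\gamma)$, first with $f=w+q_{2\ell}$ and then with
$f=q_{2\ell}$. This gives
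$$
\int_O\Phi'(\gamma)\nabla\gamma\cdot\nabla w\leq2\pi\int_O\Phi(\gamma)\,d\rho.
$$
Now apply \eqref{b5} to $f=\gamma$, $\psi=1_O\Phi'(\gamma)w$. We obtain
$$
-\int_O\Phi''(\gamma)w\abs{\nabla\gamma}^2
\leq2\pi\int_O\Phi(\gamma)\,d\rho+2\pi\int_{O_0}\Phi'(\gamma)w\,dN.
$$
By \eqref{b10} and the choice of $h_0$, the mean of the r.h.s.\ is at most
$C\delta_1\ell h$. Three regions contribute to the l.h.s. By \eqref{b6}, the region
$5h_1<\gamma<10h_1$ contributes at most $C\ell h_1\leq C\delta_1\ell h$ in absolute
value. The region $h_0<\gamma<2h_0$ contributes $o(\ell h)$ in the mean, because
there $\Phi''=O(h)$ and, by Lemma~\ref{lma.b1}, $\E w/\ell\to0$ boundedly off $\R$.
In the region $h/2<\gamma<2h$ we have $-\Phi''=2/(3h)$. Hence for large $n$
\begin{equation}
\int_{O\cap\{h/2<\gamma<2h\}}(\E w)\abs{\nabla\gamma}^2\leq C\delta_1\ell h^2.
\label{b12}
\end{equation}

4. \emph{The lower level.}
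The functions $b_k=\E q_{2^k}-2^k\gamma$ satisfy $\abs{\nabla b_k}\leq5/\eta$ by
\eqref{b1} and Lemma~\ref{lma.b1}. So
$$
\E X(\zeta_{k-m})\leq2^m+b_{k+1}(\zeta_{k+1-m})-b_k(\zeta_{k-m})+5d_{k-m}.
$$
The sum over $k\in[n,2n)$ telescopes, and on $Z_A$ the end terms are at most $CAn$
in absolute value. By \eqref{b7}, the average over $k$ of the positive quantity
$$
R_k(\lambda)=1+\E X(\zeta_{k-m})+\log(\eta_{k-2m}/\eta_{k-m})
$$
is therefore at most $CA2^m$ on $Z_A$. Discard another $\delta n$ values of $k$.
Then the set
$$
\Lambda=\{\lambda\in Z_A\cap O_0\mid d_{k-2m}\leq M,\ R_k\leq CM2^m\}
$$
satisfies $N(Z\setminus\Lambda)\leq5\delta$.

5. \emph{Conclusion.}
Apply Lemma~\ref{lma.b2} to $\Lambda$ at the level $h$. We get at most
$CM^24^{-m}\ell$ points $\lambda_j$, and their discs $\calD_j$ lie in $O$. By
\eqref{b8} and \eqref{b12}, there are $z_j\in\calD_j$ with
$$
\sum_j\E w(z_j)\leq CM^2\delta_1\ell=C\delta\ell.
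$$
The intervals $I(z_j)$ cover $\Lambda$, and $2\leq\ell\gamma(z_j)\leq K$ with
$K=2\cdot4^m$. Let $Y=Y_{(\ell,2\ell]}$. By Lemma~\ref{lma.b1},
$\abs{\nabla(X-Y)}\leq10/\eta$. Compare $X-Y$ at $z_j$ and at
$\zeta_{k-m}(\lambda_j)$, and use $Y\geq0$ at the latter point. This gives
$$
\E(\ell\gamma(z_j)-Y(z_j))_+\leq\E w(z_j)+10R_k(\lambda_j).
$$
The sum over $j$ is at most $C\delta\ell+CM^32^{-m}\ell\leq C\delta\ell$. Finally,
$\E\abs{Y-\ell\gamma}=2\E(\ell\gamma-Y)_+$ by \eqref{b1}, and $Y$ has the same
distribution as $Y_{[1,\ell]}$. \qed

\section{Spreading of spectral projections}\label{sec.c}

\subsection{Approximate eigenfunctions}\label{sec.c1}
\begin{lemma}\label{lma.c1}
Let $\ell,R$ be positive integers, $\eta=\Im z>0$, and suppose that
\begin{equation}
Y_{[-\ell,\ell]}(z)\leq4K,\quad Y_{(\ell,3\ell]}(z)\geq1,\quad
Y_{(3\ell,(R+4)\ell]}(z)\geq R.
\label{c1}
\end{equation}
Then for all $\psi\in\ell^2(\Z)$ and $\lambda\in I(z)$,
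$$
\norm{\psi}_{[-\ell,\ell]}\leq C_K\bigl(\norm{\psi}_{(\ell,(R+4)\ell]}
+e^{-R}\norm{\psi}+\eta^{-1}\norm{(H-\lambda)\psi}\bigr),
$$
where $C_K$ depends only on $K$.
\end{lemma}
\begin{proof}
Denote the expression in brackets by $\eps$ and put $J=[-\ell,\ell]$. Let $u_-$ be
the solution which is square summable at $-\infty$, normalised so that
$G_{nm}=u_-(n)u(m)$ for $n\leq m$. As $\norm{G}\leq1/\eta$, for $a\leq b$ we have
\begin{equation}
\norm{\chi_{(-\infty,a]}G\chi_{(b,\infty)}}
=\norm{u_-}_{(-\infty,a]}\norm{u}_{(b,\infty)}\leq\eta^{-1}e^{-Y_{(a,b]}}.
\label{c2}
\end{equation}
Write $\psi=Gf$, where $f=(\lambda-z)\psi+(H-\lambda)\psi$ and
$\abs{\lambda-z}\leq3\eta$. By \eqref{c1} and \eqref{c2}, the norm of
$G\chi_{(\ell,\infty)}f$ on $(-\infty,3\ell]$ is at most $3\eps$. For a certain
number $\alpha$, the vector $G\chi_{(-\infty,\ell]}f$ equals $\alpha u$ on
$(\ell,\infty)$ and $\alpha u+Vf$ on $J$, where
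$$
(Vf)(n)=\sum_{n<m\leq\ell}\bigl(u_-(n)u(m)-u(n)u_-(m)\bigr)f(m),\quad n\in J.
$$
It follows that $\norm{\alpha u}_{(\ell,3\ell]}\leq4\eps$. By \eqref{c1}, this gives
$\norm{\alpha u}_J\leq5e^{4K}\eps$. By \eqref{c1} and \eqref{c2},
$\norm{V}_2\leq2\norm{u}_J\norm{u_-}_J\leq2e^{4K}/\eta$. Hence
$$
\norm{(I-(\lambda-z)V)\chi_J\psi}\leq10e^{4K}\eps.
$$
The operator $V$ is nilpotent. For any nilpotent $A$, Carleman's inequality
\cite[Section~XI.6]{DS} gives $\norm{(I-A)^{-1}}\leq\exp((1+\norm{A}_2^2)/2)$, and
the lemma follows.
\end{proof}

The next lemma shows that \eqref{c1} is typical even when $\omega$ is weighted by
the spectral measure. This is where Proposition~\ref{prp.b} is needed.

\begin{lemma}\label{lma.c2}
Let $k$ be regular and $R\geq1$. Let $\calB_j$ be the event that \eqref{c1} fails
for $z=z_j$. Then $\sum_j\E\bigl(\norm{E(I(z_j))e_0}^21_{\calB_j}\bigr)\leq80\delta$.
\end{lemma}
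\begin{proof}
Fix $j$ and put $J_i=(i\ell,(i+1)\ell]$, $g=\ell\gamma(z_j)\in[2,K]$,
$\eps_j=\E\abs{Y_{J_0}-g}$. If $\tau^n\omega\in\calB_j$ for some $n\in J_0$, then
$$
Y_{J_{-1}\cup J_0\cup J_1}>4g,\quad\text{or}\quad Y_{J_2}<g/2,\quad\text{or}\quad
Y_{J_4\cup\dots\cup J_{R+3}}<Rg/2.
$$
This event $\calB^*$ has probability at most $7\eps_j/g$. By stationarity,
$$
\ell\,\E(Y_{\{0\}}1_{\calB_j})\leq\E(Y_{J_0}1_{\calB^*})\leq8\eps_j.
$$
It remains to use \eqref{b2} and $\sum_j\eps_j\leq\delta\ell$.
\end{proof}

\subsection{The particle density as a parameter}\label{sec.c2}
The map $\lambda\mapsto\nu=N(-\infty,\lambda)$ takes $N$ to the Lebesgue measure on
$[0,1]$ and is one-to-one off an $N$-null set. Let $F(\cdot)$ and $\calZ$ be the
images of $E(\cdot)$ and $Z$ under this map, and put $P_\nu=F(-\infty,\nu)$. Then
$P_\nu=P(\lambda)$ almost surely, and $\E\norm{F(A)e_0}^2=\abs{A\cap[0,1]}$.

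Let $k$ be regular and $\eps\in(0,1]$. Cut each $I(z_j)$ into $\lceil4/\eps\rceil$
equal parts and take the common refinement. This splits $\cup_jI(z_j)$ into at most
$6\delta\ell/\eps$ intervals. To each of them we assign an index $j$ such that it
lies in $I(z_j)$ and has length at most $\eps\,\Im z_j$. Their images in $[0,1]$
will be called \emph{$\eps$-cells}. They cover $\calZ$ up to a set of measure
$\delta$.

We call an interval $A$ \emph{essential} if $\abs{A\cap\calZ}\geq\abs{A}/2$. For a
partition of $\R$ into equal intervals, the essential ones cover $\calZ$ up to a set
whose measure tends to zero with the mesh, uniformly over such partitions. This is
seen by approximating $\calZ$ by a finite union of intervals.

\begin{proposition}\label{prp.c}
For every $\delta>0$ there is $m$ such that for all large $n$, all but at most
$\delta n$ of the integers $k\in[n,2n)$ have the following property. For every
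partition of $\R$ into intervals $A$ of length $2^{-k-m}$ and every interval $J$ of
$2^k$ sites,
\begin{equation}
\sum_{A\ {\rm essential}}\E\norm{\chi_JF(A)\chi_J}_2^2\leq\delta\,2^k .
\label{c3}
\end{equation}
\end{proposition}
\begin{proof}
We prove this with $86\delta$ and $2m$ in place of $\delta$ and $m$. Take $K$ from
Proposition~\ref{prp.b}. Choose $R$ and $\eps$ with
$C_K(e^{-R}+\eps)\leq\sqrt\delta$, and an integer $p$ with $2^p\geq R+4$. For a
partition with mesh $2^{-k-2m}$ put
$$
a(i)=\sum_{A\ {\rm essential}}\E\norm{F(A)e_0}^2_{[-2^i,2^i]}.
$$
This is an increasing function of $i$, bounded by $1$. The l.h.s.\ of \eqref{c3} is
at most $2^ka(k)$.

Let $i\in[k,k+m)$ be regular and consider its $\eps$-cells. The intervals $A$ which
contain an endpoint of a cell have total length at most $12\cdot2^{-m}/\eps$, and
this is at most $\delta$ for large $m$. The essential intervals which meet no cell
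have total length at most $2\delta$. Every other essential $A$ lies inside a cell.
Then $\psi=F(A)e_0$ satisfies $\norm{(H-\lambda)\psi}\leq\eps\,\Im z_j\norm{\psi}$ for
some $\lambda\in I(z_j)$. Apply Lemma~\ref{lma.c1} outside $\calB_j$ and
Lemma~\ref{lma.c2} on $\calB_j$, and sum over $A$. We get
$$
a(k)\leq a(i)\leq2C_K^2\bigl(a(i+p)-a(i)\bigr)+85\delta.
$$
For all but $2\delta n+m$ values of $k$, at least half of the integers
$i\in[k,k+m)$ are regular. Averaging over these $i$ gives
$a(k)\leq4C_K^2p/m+85\delta$. This is at most $86\delta$ if $m$ is large.
\end{proof}

For a Borel set $B\subset\calZ$ of positive measure, let $\Prob_n$ be the law of
independent $k$, $\nu$, $\omega$, where $k$ is uniform in $[n,2n)\cap\Z$, $\nu$ is
uniform in $B$, and $\omega$ has the law $\mathbb P$. As before, $\ell=2^k$.

\begin{lemma}\label{lma.c3}
There is $c_0=c_0(B)>0$ such that for all large $n$, every integer $p\geq1$ and any
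intervals $J=J(k)$ of $p\ell$ sites,
$$
\Prob_n\bigl\{\Tr\bigl(\chi_JF[\nu,\nu+1/\ell)\bigr)\geq p/2\bigr\}\geq c_0 .
$$
\end{lemma}
\begin{proof}
Take $\delta=\abs{B}/1000$, $R=\eps=1$ and a regular $k$. Call $\nu$ good if
$A=[\nu,\nu+1/\ell)$ lies inside a cell and, for the index $j$ of that cell,
$\E(\norm{F(A)e_0}^21_{\calB_j})\leq1/(4\ell)$. By Lemma~\ref{lma.c2} and
Chebyshev's inequality, the other $\nu\in\calZ$ form a set of measure at most
$\delta+6\delta+320\delta\leq\abs{B}/2$.

For a good $\nu$, let $\xi$ be the sum of $\norm{F(A)e_x}^2$ over those $x\in J$ for
which $\tau^x\omega\notin\calB_j$. Then $\E\xi\geq3p/4$. By \eqref{b2} and
\eqref{c1}, any $\ell$ consecutive sites contribute at most $40K$, so $\xi\leq40Kp$.
Therefore $\mathbb P(\xi\geq p/2)\geq1/(160K)$, and we can take $c_0=1/(640K)$.
\end{proof}

\section{Proofs of Theorems~\ref{th1}(i) and \ref{th2}}\label{sec.d}

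Write $P=P(\lambda)$ and $W_L=(I-\chi_{[1,L]})P\chi_{[1,L]}$. The singular values of
$W_L$ are $\sqrt{s(1-s)}$, where $s$ runs over the eigenvalues of
$\chi_{[1,L]}P\chi_{[1,L]}$. This gives the well known bounds (cf.\ \cite{PSl,EPS})
\begin{equation}
\norm{W_L}_2^2\leq S_L\leq2\norm{W_L}_1 .
\label{d1}
\end{equation}
By stationarity,
\begin{equation}
\E\norm{W_L}_2^2=\sum_{r=0}^{L-1}t_r(\nu),
\quad\text{where}\quad
t_r(\nu)=\sum_{\abs{x}>r}\E\abs{(P_\nu e_0,e_x)}^2 .
\label{d2}
\end{equation}

\subsection{Upper bounds}\label{sec.d1}
We approximate $P$ by
\begin{equation}
P^\eta=\frac12-\frac1\pi\arctan\frac{H-\lambda}\eta
=\frac12-\frac1\pi\int_\eta^\infty\Re G(\lambda+iy)\,dy .
\label{d3}
\end{equation}

\begin{proof}[Proof of Theorems~\ref{th1}(i) and \ref{th2}(i)]
By the Oseledets theorem, almost surely the equation $Hu=\lambda u$ has a solution
which decays exponentially at $+\infty$ and one which does so at $-\infty$. Almost
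surely $\lambda$ is not an eigenvalue, so they are linearly independent. Hence
$e_0$ and $e_1$ lie in the range of $H-\lambda$, and the vectors
$G(\lambda+iy)e_0$, $G(\lambda+iy)e_1$ are bounded in $y$. Now
$$
\norm{\chi_-G\chi_+}_1\leq\norm{G[H,\chi_+]G}_1\leq2\norm{Ge_0}\,\norm{Ge_1},
$$
and the r.h.s.\ is integrable over $y\in\R$. Since $P^\eta\to P$ strongly as
$\eta\to0$, the operator $W(\omega)=\chi_-P\chi_+$ is of trace class. By \eqref{a4},
so is $D(\lambda)$. Finally,
$S_L\leq2\norm{W(\omega)}_1+2\norm{W(\tau^L\omega)}_1$ by \eqref{d1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(ii)]
Put $\chi=\chi_{[1,L]}$. The operator $(I-\chi)G(\lambda\pm iy)\chi$ has rank at
most two and equals $(I-\chi)G[\chi,H]G$. So its trace norm is at most
$\min\{2/y,4/y^2\}$. By \eqref{d3},
$\norm{(I-\chi)P^\eta\chi}_1\leq C\log(2/\eta)$ for $\eta\leq1$. By \eqref{a3},
$$
\E\norm{(P-P^\eta)\chi}_1^2\leq L\,\E\norm{(P-P^\eta)\chi}_2^2
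\leq L^2\int\min\Bigl\{1,\frac{\eta^2}{(x-\lambda)^2}\Bigr\}dN(x)\leq C(\lambda)L^2\eta^a .
$$
Take $\eta=L^{-2/a}$ and use \eqref{d1}.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}(iii)}\label{sec.d2}
Let $B\subset\calZ$ be any Borel set with $\abs{B}\geq\beta$. Apply
Proposition~\ref{prp.c} with $\delta=\beta/12$ and with $n$ defined by
$4^n\leq L<4^{n+1}$. Let $k$ satisfy \eqref{c3}, put $r=2^{k-1}$, and use the dyadic
partition. Write $p_A=2^{-k}\E\norm{\chi_JF(A)\chi_J}_2^2$.

If $\nu<\nu'$ lie in $A$, then $Q=P_{\nu'}-P_\nu\leq F(A)$. Therefore
$$
\E\norm{Qe_0}^2_{[-r,r]}\leq2^{1-k}\E\norm{\chi_JQ\chi_J}_2^2\leq2p_A .
$$
Since $\E\norm{Qe_0}^2=\nu'-\nu$, we get
$2t_r(\nu)+2t_r(\nu')\geq\abs{\nu'-\nu}-2p_A$. The mean of $\abs{\nu'-\nu}$ over
$\nu,\nu'\in B\cap A$ is at least $\abs{B\cap A}/3$. So
$$
\int_{B\cap A}t_r(\nu)\,d\nu\geq\frac14\Bigl(\frac{\abs{B\cap A}}3-2p_A\Bigr)_+^2 .
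$$
Sum over the essential intervals, of which there are at most $2^{k+m}$, and use the
Cauchy--Schwarz inequality. For large $n$, uniformly in $B$, we get
$$
\int_Bt_r(\nu)\,d\nu\geq2^{-k-m-2}(\beta/6-o(1))^2\geq2^{-k-m}\beta^2/200 .
$$
This holds for at least $n/2$ values of $k$, and $t_r$ decreases in $r$. So by
\eqref{d1} and \eqref{d2},
$$
\int_B\E S_L\,d\nu\geq\sum_{k=n}^{2n-1}2^{k-2}\int_Bt_{2^{k-1}}(\nu)\,d\nu\geq c\log L,
$$
where $c>0$ does not depend on $B$ or $L$. Hence the set of those $\nu\in\calZ$ where
$\E S_L<c\log L$ has measure less than $\beta$. Since $\beta$ is arbitrary, the set
where $\E S_L=o(\log L)$ is null. \qed

\section{Proof of Theorem~\ref{th1}(ii)}\label{sec.e}

Put $A=\chi_+P\chi_+$ and $W=\chi_-P\chi_+$; then $W^*W=A-A^2$. So if
$\sigma_\ess(A)=[0,1]$, then $\sigma_\ess(\abs{W})=[0,\frac12]$, and the statement
about $D(\lambda)$ follows from \eqref{a4}. It remains to exclude gaps in
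$\sigma_\ess(A)$. A gap would allow us to define an integer particle number for a
block of sites. We show that this number must increase when $\nu$ grows by $1/\ell$,
and also that it cannot change.

\subsection{Consequences of a gap}\label{sec.e1}
Suppose that the statement is false. Moving the cut is a finite rank perturbation,
so by ergodicity $\sigma_\ess(\chi_+P_\nu\chi_+)$ is non-random for each $\nu$. Hence
there are a set $B\subset\calZ$ of positive measure and an open interval in $(0,1)$
which misses this essential spectrum for all $\nu\in B$. The interval contains only
countably many eigenvalues for a.e.\ $(\nu,\omega)$. By Fubini's theorem, it contains
a point $s$ such that the compression of $P_\nu-s$ to $(0,\infty)$ is invertible for
a.e.\ $(\nu,\omega)\in B\times\Omega$. Let $\Gamma(\nu,\omega)$ be the norm of the
inverse. By Theorem~\ref{th2}(ii), \eqref{d1} and \eqref{d2}, we can shrink $B$ so
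that
\begin{equation}
\sum_{r<L}t_r(\nu)\leq C_1\log L,\qquad\nu\in B,\quad L\geq2.
\label{e1}
\end{equation}

All probabilities below refer to $\Prob_n$, and $n$ is taken large after all other
parameters are fixed. For $y\in[0,1]$ and $i\in\Z$ write
$$
P[y]=P_{\nu+y/\ell},\qquad\chi^i=\chi_{(-2^i\ell,2^i\ell]}.
$$
We use three facts.

(A) Fix $y$ and integers $x=x(k)$. Translations are continuous in measure. So, with
probability tending to one, $\nu+y/\ell\in B$ and
$\Gamma(\nu+y/\ell,\tau^x\omega)\leq\Gamma(\nu,\tau^x\omega)+1$.

(B) Fix $y$ and $i$. By \eqref{e1} and the monotonicity of $t_r$, the mean of
$2^i\ell\,t_{2^i\ell}(\nu+y/\ell)$ on the event $\{\nu+y/\ell\in B\}$ is at most a
constant $C_2$ independent of $y$ and $i$. Consequently, for $i'>i$ the mean of
$\norm{(I-\chi^{i'})P[y]\chi^i}_2^2$ on that event is at most $4C_22^{i-i'}$.

(C) Fix $i\geq0$ and $\eps>0$. There is a grid $0=y_0<\dots<y_g=1$ such that, with
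probability as close to one as we wish,
$$
\norm{(P[y_{l+1}]-P[y_l])\chi^i}\leq\eps\quad\text{for all }l.
$$
To see this, apply Proposition~\ref{prp.c} at the scale $k+i+1$ and take
$g=2^{i+1+m}$, $y_l=l/g$. By the Lebesgue density theorem, all $g$ intervals
$A_l=[\nu+y_l/\ell,\nu+y_{l+1}/\ell)$ are essential with probability tending to one.
We have $\norm{F(A_l)\chi^i}^4\leq\norm{\chi^iF(A_l)\chi^i}_2^2$. Integrating
\eqref{c3} over the shifts of the partition, we bound the probability of failure by
$\delta+2^{i+1}\delta/(\eps^4\abs{B})+o(1)$. Here $\delta$ is arbitrary.

\begin{lemma}\label{lma.e1}
Let $\eps>0$. In each of the following statements there is a function
$\theta:\Z\to[0,1]$, depending only on $k$, such that the estimates hold with
probability as close to one as we wish.

(i) Given $j\geq0$, we have $\chi^j\leq\theta\leq\chi^{j'}$ for some fixed $j'$, and
$\norm{[\theta,P[y]]}\leq\eps$ for all $y\in[0,1]$.

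(ii) We have $\theta\geq\chi^i$ for some fixed $i<0$, $\norm{[\theta,P[0]]}\leq\eps$
and $\norm{(P[1]-P[0])\theta}\leq\eps$.
\end{lemma}
\begin{proof}
Take an integer $p\geq6/\eps$ and $\theta=(\chi^{i_1}+\dots+\chi^{i_p})/p$, where
$i_1<\dots<i_p$. Suppose that a projection $P$ satisfies
\begin{equation}
\norm{(I-\chi^{i_{q+1}})P\chi^{i_q}}\leq p^{-2},\qquad1\leq q<p.
\label{e2}
\end{equation}
With respect to the level sets of $\theta$, the operator $P$ is then block
tridiagonal up to an error of norm at most $2/p$. So $\norm{[\theta,P]}\leq6/p$.

For (i), start with $i_1=j$. Given $i_q$, choose a grid from (C) with $i=i_q$ and
with $p^{-2}/2$ in place of $\eps$. Then by (B) choose $i_{q+1}$ so large that
\eqref{e2} holds with $p^{-2}/2$ at the finitely many grid points. As $P[y]$ is
monotone in $y$, \eqref{e2} holds for all $y$.

For (ii), note that $\E\norm{(P[1]-P[0])\theta}_2^2\leq2^{i_p+1}$. So choose $i_p$
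sufficiently negative, and then choose $i_{p-1},\dots,i_1=i$ in turn by (B).
\end{proof}

\subsection{The index of a block}\label{sec.e2}
Take $c_0$ from Lemma~\ref{lma.c3}. Choose $C_0\geq2$ such that
$\Gamma(\nu,\omega)>C_0-1$ has probability at most $c_0/10$. Let $J=(-2^j\ell,0]$,
where $j\geq1$ will be chosen later. We work on the event
\begin{equation}
\Gamma(\nu,\omega)\leq C_0-1,\qquad\Gamma(\nu,\tau^{-2^j\ell}\omega)\leq C_0-1,
\label{e3}
\end{equation}
which fails with probability at most $c_0/5$. Only finitely many values of $y$ will
be used. So by (A) we may assume that for these $y$ the compressions of
$T[y]=P[y]-s$ to $(0,\infty)$ and to $(-2^j\ell,\infty)$ have inverses of norm at
most $C_0$.

Let $R[y]$ be the first of these inverses, extended by zero, and put
$$
U[y]=I-R[y]T[y],\qquad M[y]=\chi_JT[y]U[y]\chi_J .
$$
The self-adjoint operator $M[y]$ in $\ell^2(J)$ is a Schur complement. Its inverse is
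the compression to $J$ of the second inverse, so
\begin{equation}
\norm{M[y]^{-1}}\leq C_0 .
\label{e4}
\end{equation}
Let $\varkappa[y]$ be the number of positive eigenvalues of $M[y]$.

We have $\chi_+T[y]U[y]=0$, and $U[y]-I$ maps into the range of $\chi_+$. Therefore
\begin{equation}
M[y']-M[y]=\chi_JU[y']^*(P[y']-P[y])U[y]\chi_J .
\label{e5}
\end{equation}
Any function $\theta$ commutes with $\chi_+$, so
$\norm{[\theta,U[y]]}\leq2C_0^2\norm{[\theta,P[y]]}$. Also $\norm{U[y]}\leq2C_0$.
Thus, if $\theta=1$ on $J'\subset J$, then \eqref{e5} gives
\begin{equation}
\norm{(M[y']-M[y])\chi_{J'}}
\leq4C_0^3\bigl(\norm{(P[y']-P[y])\theta}+\norm{[\theta,P[y]]}\bigr).
\label{e6}
\end{equation}

\subsection{End of the proof}\label{sec.e3}

1. \emph{The index does not change.}
Fix any $j$ and put $\eps=1/(10C_0^4)$. Take $\theta$ and $j'$ from
Lemma~\ref{lma.e1}(i), and a grid from (C) with $i=j'$. By \eqref{e6},
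$\norm{M[y_{l+1}]-M[y_l]}<1/C_0$ for all $l$. In view of \eqref{e4}, we conclude that
\begin{equation}
\varkappa[1]=\varkappa[0]
\label{e7}
\end{equation}
on the event \eqref{e3}, apart from a set of probability at most $c_0/10$.

2. \emph{The choice of the block.}
Put $Q=P[1]-P[0]$. Now let $\eps>0$ be small in terms of $C_0$ and $s$; the constants
in $O(\eps)$ below depend only on these two numbers. Take $\theta$ and $i<0$ from
Lemma~\ref{lma.e1}(ii), with probability of failure at most $c_0/10$. Note that $i$
does not depend on $j$. Put
$$
J'=(-2^i\ell,0],\qquad J''=J\setminus J',\qquad J_0=(-2^j\ell,-\ell],
$$
$$
d=\eps^{-2}\bigl(\norm{\chi_+P[0]\chi_{J''}}_2^2+\norm{\chi_+P[1]\chi_{J''}}_2^2
+\norm{(I-\chi_{J_0})Q\chi_{J_0}}_2^2\bigr).
$$
Arguing as in \eqref{d2} and using $\E\norm{Qe_0}^2\leq1/\ell$, we get
$$
\eps^2\E d\leq1+3\sum_{2^i\ell\leq r<2^j\ell}\bigl(t_r(\nu)+t_r(\nu+1/\ell)\bigr).
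$$
By (B), the mean of the r.h.s.\ on the event $\{\nu+1/\ell\in B\}$ is at most
$1+6C_2(j-i)$. So we can fix $j$ such that $d\leq2^j/20$, apart from a set of
probability at most $c_0/10$. By Lemma~\ref{lma.c3},
$\Tr(\chi_{J_0}Q)\geq2^j/4$ with probability at least $c_0$. The discarded sets have
total probability at most $c_0/2+o(1)$. Hence for large $n$ there is a triple
$(k,\nu,\omega)$ for which all of the above statements, including \eqref{e7}, hold.
For this triple
\begin{equation}
\Tr(\chi_{J_0}Q)>3d .
\label{e8}
\end{equation}

3. \emph{The index increases.}
There is a subspace $\calM\subset\ell^2(J'')$ of codimension at most $d$ on which
$\chi_+P[0]$ and $\chi_+P[1]$ have norms at most $\eps$. On $\calM$ both $U[0]$ and
$U[1]$ equal $I+O(\eps)$. On $\ell^2(J')$ both $Q$ and, by \eqref{e6}, $M[1]-M[0]$ are
$O(\eps)$. So by \eqref{e5},
\begin{equation}
(M[1]f,f)=(M[0]f,f)+(Qf,f)+O(\eps)\norm{f}^2,\qquad f\in\calM\oplus\ell^2(J').
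\label{e9}
\end{equation}
Let $\calL_+$ be the intersection of $\calM\oplus\ell^2(J')$ with the positive
spectral subspace of $M[0]$. Then $\dim\calL_+\geq\varkappa[0]-d$.

The eigenvalues $\sigma<1-\eps^2$ of $\chi_{J_0}Q\chi_{J_0}$ have the sum at most
$\eps^{-2}\sum\sigma(1-\sigma)\leq d$. Let $\calL$ be the intersection of $\calM$ with
the span of the remaining eigenvectors. Then
$$
\dim\calL\geq\Tr(\chi_{J_0}Q)-2d,
$$
and $\norm{(I-Q)\psi}\leq\eps\norm{\psi}$ for $\psi\in\calL$. Since $P[0]Q=0$, such
$\psi$ satisfy $M[0]\psi=-s\psi+O(\eps)\norm{\psi}$. In particular,
$(\psi,\varphi)=O(\eps)\norm{\psi}\norm{\varphi}$ for $\varphi\in\calL_+$. Together
with \eqref{e4} and \eqref{e9}, this yields
$$
(M[1](\varphi+\psi),\varphi+\psi)\geq
(C_0^{-1}-O(\eps))\norm{\varphi}^2+(1-s-O(\eps))\norm{\psi}^2
$$
for all $\varphi\in\calL_+$, $\psi\in\calL$. For small $\eps$, the sum of $\calL_+$
and $\calL$ is therefore direct and $M[1]$ is positive definite on it. So by
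\eqref{e8},
$$
\varkappa[1]\geq\varkappa[0]+\Tr(\chi_{J_0}Q)-3d>\varkappa[0].
$$
This contradicts \eqref{e7}. \qed

\end{document}
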